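\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\newcommand{\R}{{\mathbb R}}
\renewcommand{\H}{{\mathcal H}}
\newcommand{\Cy}{{\mathcal C}}
\newcommand{\SN}{{\mathbb S}^{N-1}}
\newcommand{\e}{\varepsilon}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newenvironment{pf}{\noindent{\sc Proof}.\enspace}{\hfill\qed\medskip}
\newenvironment{pfn}[1]{\noindent{\bf Proof of {#1}.\enspace}}{\hfill\qed\medskip}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[Theorem]{Remark}

\begin{document}

\title[Asymptotics at a borderline Hardy singularity]{A short proof of the asymptotics\\ at a borderline Hardy singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Hardy potential, asymptotic behavior of solutions, spherical harmonics, unique continuation.}
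\subjclass[2020]{35J75, 35B40, 35B60.}

\begin{abstract}
\noindent
Felli and Ferrero determined the behavior at the pole of solutions to a semilinear elliptic equation whose inverse square potential carries the best Hardy constant. We derive their theorem from one weighted estimate for the spherical harmonic components of the solution, with no monotonicity formula and no blow-up analysis. The proof needs only a growth condition on the nonlinearity and gives a rate of convergence.
\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge3$ and let $\Omega\subseteq\R^N$ be a domain with $0\in\Omega$. We are concerned with the equation
\begin{equation}\label{eq:u}
-\Delta u-\left(\frac{N-2}2\right)^{\!\!2}\frac{u}{|x|^2}=h(x)u+f(x,u)\quad\text{in }\Omega,
\end{equation}
in which $h$ is less singular than $|x|^{-2}$ and $f$ has subcritical growth. Since the coefficient of the potential is the optimal one in Hardy's inequality, solutions of finite energy need not lie in $H^1$ near the origin.

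In \cite{FF}, Felli and Ferrero prove that every nontrivial solution of finite energy behaves at the origin like a power of $|x|$ times a spherical harmonic, and they express the coefficients of this harmonic by an integral formula. Their argument starts from a Pohozaev identity and shows that a nonlinear frequency function of Almgren type converges. The limit is identified by blow-up, and a Fourier analysis then shows that the leading term does not degenerate.

In \cite{FFT,FFT3}, Felli, Ferrero and Terracini had developed this scheme for coercive operators. In \cite{FFT} the nonlinearity is absorbed into the potential by means of an a priori bound, obtained under a strict positivity condition that fails for \eqref{eq:u}. In \cite{FFT3} it is kept inside the frequency function, as it is in \cite{FF}. See \cite{DFV} for a recent application of the scheme.

An older approach regards an elliptic equation near a point as an ordinary differential equation in a Hilbert space. Lax \cite{Lax} and Cohen and Lees \cite{CL} gave conditions under which a nontrivial solution of $\|y'-Ay\|\le\phi(t)\|y\|$ cannot decay faster than every exponential. Asymptotic expansions in this setting were obtained by Agmon and Nirenberg \cite{AN} and Pazy \cite{Pazy}. For approximation by spherical harmonics at a point, see also Hartman and Wintner \cite{HW}.

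Our aim is to prove the theorem of \cite{FF} in a few pages, in the spirit of this second approach. There are three observations.
\begin{enumerate}[(1)]
\item In the variable $t=-\log|x|$, finite energy allows the normalized solution to grow at most like $\sqrt t$, whereas subcriticality puts an exponentially small factor in front of the nonlinearity. An interior estimate therefore turns \eqref{eq:u} into a linear equation with an exponentially small potential.
\item Finite energy also reduces the second order equation of each mode to a first order one. The zero mode, which makes the problem borderline, needs no separate treatment.
\item Integrating the low modes from infinity and the high modes from a finite time gives an estimate, \eqref{eq:key} below, that is uniform in the exponential weight. It yields the finiteness of the decay rate, its value, the nonzero leading term, and unique continuation.
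\end{enumerate}

The tools are classical. The splitting in (3) is the usual one in asymptotic integration, see Levinson \cite{Lev}, and its use to exclude superexponential decay is in the manner of \cite{Lax,CL}. Treating $f(x,u)/u$ as a potential is the idea of \cite{FFT} recalled above. The passage to the cylinder and the computation of the coefficients by variation of constants are as in \cite{FF}. No result of these papers is used, however. We rely only on the Sobolev inequality, the expansion in spherical harmonics, and the textbook interior estimates recalled in Lemma \ref{l:elliptic}.

Section \ref{s:main} contains the hypotheses and the statement. Observation (1) is carried out in Section \ref{s:cyl}, and observations (2) and (3) in Section \ref{s:decay}. Section \ref{s:proof} returns to $\Omega$ and completes the proof.

\section{Assumptions and main result}\label{s:main}

Throughout the paper $c:=\frac{N-2}2$ and $2^*:=\frac{2N}{N-2}$. We suppose that, for some $C_h,C_f,\e>0$ and $p\in(2,2^*)$,
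\begin{gather}
h\in L^\infty_{\rm loc}(\Omega\setminus\{0\}),\qquad |h(x)|\le C_h|x|^{-2+\e}\quad\text{in }\Omega\setminus\{0\},\label{H}\tag{$\bf H$}\\
f\in C^0(\Omega\times\R),\qquad |f(x,s)|\le C_f\big(|s|+|s|^{p-1}\big)\quad\text{in }\Omega\times\R.\label{F}\tag{$\bf F$}
\end{gather}
Condition \eqref{H} is that of \cite{FF}. Condition \eqref{F} is weaker than its counterpart there, which also requires bounds on $\partial_sf$ and on the $x$-gradient of the primitive of $f$.

The notion of solution is taken from \cite{FF}. If $\omega\ni0$ is a bounded $C^1$ domain with outer normal $\nu$, then $\H(\omega)$ is the completion of $C^\infty_c(\overline\omega\setminus\{0\})$ for the norm given by
\[
\|\phi\|^2_{\H(\omega)}=\int_\omega\Big(|\nabla\phi|^2-c^2\frac{\phi^2}{|x|^2}+\phi^2\Big)dx+c\int_{\partial\omega}\frac{\phi^2}{|x|^2}\,(x\cdot\nu)\,dS.
\]
A Cauchy sequence is identified with its limit in $L^2(\omega)$. An \emph{$\H$-solution} of \eqref{eq:u} is a function $u\in H^1_{\rm loc}(\Omega\setminus\{0\})$ that belongs to $\H(\omega)$ for all such $\omega\Subset\Omega$ and satisfies \eqref{eq:u} weakly against test functions in $C^\infty_c(\Omega\setminus\{0\})$. We shall only use the case where $\omega$ is a ball.

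For $\ell=0,1,2,\dots$ let $E_\ell$ be the eigenspace of $-\Delta_{\SN}$ with eigenvalue $\lambda_\ell=\ell(\ell+N-2)$, and let $Y_{\ell,1},\dots,Y_{\ell,m_\ell}$ be an $L^2(\SN)$-orthonormal basis of $E_\ell$.

\begin{Theorem}\label{t:main}
Let $u$ be a nontrivial $\H$-solution of \eqref{eq:u}, where $h$ and $f$ satisfy \eqref{H} and \eqref{F}. There are an integer $\ell_0\ge0$ and a nonzero function $\psi=\sum_{m=1}^{m_{\ell_0}}\beta_{\ell_0,m}Y_{\ell_0,m}$ with the following properties. Put $\widetilde\gamma=-\frac{N-2}2+\sqrt{\lambda_{\ell_0}}$. As $r\to0^+$,
\begin{align}
r^{-\widetilde\gamma}u(r\theta)&=\psi(\theta)+O(r^\eta)&&\text{in }C^{1,\alpha}(\SN),\label{eq:asu}\\
r^{1-\widetilde\gamma}\nabla u(r\theta)&=\widetilde\gamma\,\psi(\theta)\theta+\nabla_{\SN}\psi(\theta)+O(r^\eta)&&\text{in }C^{0,\alpha}(\SN),\label{eq:asgrad}
\end{align}
whenever $0<\alpha<1$ and $0<\eta<\min\big\{\e,\,N-cp,\,\sqrt{\lambda_{\ell_0+1}}-\sqrt{\lambda_{\ell_0}}\big\}$. For every $R>0$ with $\overline B_R\subset\Omega$,
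\begin{equation}\label{eq:beta}
\beta_{\ell_0,m}=\int_{\SN}\bigg[\frac{u(R\theta)}{R^{\widetilde\gamma}}+\int_0^Rk_R(s)\big(h(s\theta)u(s\theta)+f(s\theta,u(s\theta))\big)ds\bigg]Y_{\ell_0,m}(\theta)\,dS,
\end{equation}
where
\[
k_R(s)=\begin{cases}
\dfrac1{2\widetilde\gamma+N-2}\bigg(s^{1-\widetilde\gamma}-\dfrac{s^{\widetilde\gamma+N-1}}{R^{2\widetilde\gamma+N-2}}\bigg)&\text{if }\ell_0\ge1,\\[10pt]
s^{N/2}\log(R/s)&\text{if }\ell_0=0.
\end{cases}
\]
\end{Theorem}

This is \cite[Theorem 2.1]{FF}, under the weaker hypothesis \eqref{F} and with a rate added. In particular, a solution that is $O(|x|^k)$ at the origin for every $k$ vanishes identically.

\begin{remark}
Two points in the statement of \cite{FF} need interpretation. First, only the upper expression for $k_R$ appears there. For $\ell_0=0$ it reads $0/0$, and the lower expression is its limit as $2\widetilde\gamma+N-2\to0$. Second, the formula is stated for $B_R\subset\Omega$, while its proof takes $\overline B_R\subset\Omega$, so that $u(R\theta)$ is defined. If only $B_R\subset\Omega$, then \eqref{eq:beta} holds for all smaller radii, and so it holds at $R$ as a limit. It holds literally if $u$ extends continuously to $\partial B_R$.
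\end{remark}

\noindent{\bf Notation.}
\begin{itemize}
\item[-] $B_r(y)$ is the open ball of center $y$ and radius $r$, and $B_r=B_r(0)$.
\item[-] $\Cy=\R\times\SN$ carries the product metric and the measure $d\mu=dt\,dS$. We write $\Delta_\Cy=\partial_t^2+\Delta_{\SN}$ and $\Cy_\tau=(\tau,+\infty)\times\SN$.
\item[-] $Q_t=(t-2,t+2)\times\SN$ and $Q_t'=(t-1,t+1)\times\SN$.
\item[-] $\|\cdot\|$ is the norm of $L^2(\SN)$. For a function $v$ on $\Cy_\tau$, we write $v(t)=v(t,\cdot)$, and $v_\ell(t)$ is the orthogonal projection of $v(t)$ onto $E_\ell$.
\end{itemize}

\section{A linear problem on the cylinder $\Cy$}\label{s:cyl}

If $\phi(r\theta)=r^{-c}z(t,\theta)$ with $r=e^{-t}$ (the Emden--Fowler transformation), then
\begin{equation}\label{eq:EF}
\nabla\phi=r^{-c-1}\big(\nabla_{\SN}z-(cz+\partial_tz)\theta\big),\qquad
\Delta\phi+\frac{c^2}{r^2}\,\phi=r^{-c-2}\Delta_\Cy z.
\end{equation}
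We recall the standard interior estimates in the form we need.

\begin{Lemma}\label{l:elliptic}
Let $D'\Subset D$ be bounded open subsets of $\R^N$ or of $\Cy$, and let $\frac N2<q\le\infty$. Let $z\in H^1(D)$ be a weak solution of $-\Delta z=Vz+G$, where $\|V\|_{L^q(D)}\le\Lambda$ and $G\in L^\infty(D)$. Then
\[
\|z\|_{L^\infty(D')}\le C\big(\|z\|_{L^2(D)}+\|G\|_{L^\infty(D)}\big),\qquad C=C(D,D',q,\Lambda).
\]
If $q=\infty$, the same bound holds for $\|z\|_{C^{1,\alpha}(\overline{D'})}$, for each $\alpha\in(0,1)$, with $C$ depending also on $\alpha$.
\end{Lemma}

In $\R^N$ the first assertion is the De Giorgi--Moser bound \cite[Theorem 4.1]{HL}. The second follows from the first, the interior Calder\'on--Zygmund estimates \cite[Chapter 9]{GT}, and Morrey's embedding. The case of $\Cy$ reduces to that of $\R^N$ by \eqref{eq:EF}. Since translations in $t$ are isometries of $\Cy$, the constant for the pair $Q_t'\Subset Q_t$ does not depend on $t$.

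Let $u$ be an $\H$-solution. Put $W=h+f(x,u)/u$, the quotient being $0$ where $u=0$. Then
\begin{equation}\label{eq:W}
-\Delta u=\big(c^2|x|^{-2}+W\big)u\quad\text{in }\Omega\setminus\{0\},\qquad |W|\le|h|+C_f\big(1+|u|^{p-2}\big).
\end{equation}
By the Sobolev inequality, $W\in L^q_{\rm loc}(\Omega\setminus\{0\})$ for $q:=2^*/(p-2)$, and $q>\frac N2$ because $p<2^*$. Lemma \ref{l:elliptic} shows first that $u$, and hence $W$, is locally bounded in $\Omega\setminus\{0\}$, and then that $u\in C^1(\Omega\setminus\{0\})$.

Fix $R$ with $\overline B_R\subset\Omega$ and set
\[
\tau=-\log R,\qquad v(t,\theta)=e^{-ct}u(e^{-t}\theta),\qquad V(t,\theta)=e^{-2t}W(e^{-t}\theta).
\]
Then $v\in C^1(\overline{\Cy_\tau})$ and, by \eqref{eq:EF}, $-\Delta_\Cy v=Vv$ weakly in $\Cy_\tau$.

\begin{Lemma}\label{l:linear}
We have $\int_{\Cy_\tau}|\nabla_\Cy v|^2d\mu<\infty$. For every positive $\delta<\delta_0:=\min\{\e,N-cp\}$ there is a constant $K$ such that $|V|\le Ke^{-\delta t}$ in $\Cy_\tau$.
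\end{Lemma}

\begin{pf}
Let $\phi\in C^\infty_c(\overline B_R\setminus\{0\})$ and let $z$ be its transform. By \eqref{eq:EF},
\[
\big(|\nabla\phi|^2-c^2|x|^{-2}\phi^2\big)dx=\big(|\nabla_\Cy z|^2+c\,\partial_t(z^2)\big)d\mu.
\]
The last term has integral $-c\|z(\tau)\|^2$, which cancels the boundary term in the norm. Hence
\[
\|\phi\|^2_{\H(B_R)}=\int_{\Cy_\tau}\big(|\nabla_\Cy z|^2+e^{-2t}z^2\big)d\mu.
\]
Thus $v$ is a limit in $L^2_{\rm loc}$ of functions whose gradients are bounded in $L^2(\Cy_\tau)$. This proves the first assertion. By the Cauchy--Schwarz inequality it follows that
\begin{equation}\label{eq:sqrt}
\|v(t)\|\le\|v(\tau)\|+\sqrt{t-\tau}\;\|\partial_tv\|_{L^2(\Cy_\tau)}=O(\sqrt t)\quad\text{as }t\to+\infty.
\end{equation}
So $\|v\|_{H^1(Q_t)}=O(\sqrt t)$, and $\|v\|_{L^{2^*}(Q_t)}=O(\sqrt t)$ by the Sobolev inequality. Since $2-c(p-2)=N-cp\in(0,2)$, \eqref{H} and \eqref{eq:W} give
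\begin{equation}\label{eq:V}
|V|\le Ce^{-\delta_0t}\big(1+|v|^{p-2}\big)\quad\text{in }\Cy_\tau.
\end{equation}
Therefore $\|V\|_{L^q(Q_t)}=O(e^{-\delta_0t}t^{(p-2)/2})$ stays bounded, and Lemma \ref{l:elliptic} gives $\sup_{Q_t'}|v|=O(\sqrt t)$. Inserting this into \eqref{eq:V} proves the second assertion.
\end{pf}

\section{Decay of solutions on a half-cylinder}\label{s:decay}

The next proposition is the core of the proof. It will be applied with $\kappa=0$ at the origin and with $\kappa=c^2$ at the other points of $\Omega$.

\begin{Proposition}\label{p:decay}
Let $\kappa,K\ge0$ and $\delta>0$, and put $a_\ell=\sqrt{\lambda_\ell+\kappa}$. Let $v\in C^1(\overline{\Cy_\tau})$ be a weak solution of
\[
-\Delta_\Cy v+\kappa v=g:=Vv\quad\text{in }\Cy_\tau,
\]
with $|V|\le Ke^{-\delta t}$ and $\int_{\Cy_\tau}(|\nabla_\Cy v|^2+\kappa v^2)\,d\mu<\infty$. Fix $T\ge\tau$ such that $Ke^{-\delta T}\le\delta^2/2$. Then one of the following holds.
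\begin{enumerate}[\rm(i)]
\item $v\equiv0$ in $\Cy_T$.
\item There are $\ell_0\ge0$ and $\psi\in E_{\ell_0}\setminus\{0\}$ such that, with $\gamma=a_{\ell_0}$,
\begin{equation}\label{eq:L2}
\|v(t)-e^{-\gamma t}\psi\|=O(e^{-\sigma t})\quad\text{whenever }\gamma<\sigma<\min\{\gamma+\delta,a_{\ell_0+1}\},
\end{equation}
and
\begin{equation}\label{eq:psi}
\psi=e^{\gamma\tau}v_{\ell_0}(\tau)+\int_\tau^\infty\bigg(\int_\tau^te^{2\gamma s}ds\bigg)e^{-\gamma t}g_{\ell_0}(t)\,dt.
\end{equation}
\end{enumerate}
\end{Proposition}

\begin{pf}
As in \eqref{eq:sqrt} we have $\|v(t)\|=O(\sqrt t)$, so that
\[
\gamma:=\sup\big\{\sigma\in\R:\ \|v(t)\|=O(e^{-\sigma t})\text{ as }t\to+\infty\big\}\in[0,+\infty].
\]

\emph{Step 1: a first order equation.} Define
\[
w_\ell(t)=\int_t^\infty e^{-a_\ell(s-t)}g_\ell(s)\,ds,\qquad w=\sum_\ell w_\ell.
\]
By Parseval's identity and Minkowski's integral inequality,
\begin{equation}\label{eq:w}
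\|w(t)\|\le\int_t^\infty\|g(s)\|\,ds\le K\int_t^\infty e^{-\delta s}\|v(s)\|\,ds.
\end{equation}
Hence $\|w(t)\|=O(e^{-\sigma t})$ for every $\sigma<\gamma+\delta$.

Projecting the equation onto $E_\ell$ gives $-v_\ell''+a_\ell^2v_\ell=g_\ell$, while $w_\ell'=a_\ell w_\ell-g_\ell$. So $y=v_\ell'+a_\ell v_\ell-w_\ell$ solves $y'=a_\ell y$. Moreover $y$ is square integrable on $(\tau,\infty)$, because $w_\ell$ decays exponentially and
\[
\|v_\ell'(t)\|^2+a_\ell^2\|v_\ell(t)\|^2\le\int_{\{t\}\times\SN}\big(|\nabla_\Cy v|^2+\kappa v^2\big)dS.
\]
As $a_\ell\ge0$, this forces $y=0$, that is,
\begin{equation}\label{eq:first}
\big(e^{a_\ell t}v_\ell\big)'=e^{a_\ell t}w_\ell.
\end{equation}
In particular $b_\ell:=\lim_{t\to\infty}e^{a_\ell t}v_\ell(t)$ exists if $a_\ell<\gamma+\delta$. By the definition of $\gamma$, we have $b_\ell=0$ if $a_\ell<\gamma$.

\emph{Step 2: the weighted estimate.} Let $0\le\sigma<\gamma+\delta$ and $t\ge T$. Integrating \eqref{eq:first} over $(t,\infty)$ or over $(T,t)$, we get
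\begin{align*}
v_\ell(t)&=e^{-a_\ell t}b_\ell-\int_t^\infty e^{-a_\ell(t-s)}w_\ell(s)\,ds&&\text{if }a_\ell\le\sigma,\\
v_\ell(t)&=e^{-a_\ell(t-T)}v_\ell(T)+\int_T^te^{-a_\ell(t-s)}w_\ell(s)\,ds&&\text{if }a_\ell>\sigma.
\end{align*}
In both integrals $e^{-a_\ell(t-s)}\le e^{-\sigma(t-s)}$. Summing over $\ell$, and using Parseval and Minkowski again, we obtain
\begin{equation}\label{eq:key}
e^{\sigma t}\Big\|v(t)-\sum_{a_\ell\le\sigma}e^{-a_\ell t}b_\ell\Big\|\le e^{\sigma T}\|v(T)\|+\int_T^\infty e^{\sigma s}\|w(s)\|\,ds<\infty.
\end{equation}

\emph{Step 3: the case $\gamma=+\infty$.} All the $b_\ell$ vanish, and $M:=\sup_{t\ge T}e^{\sigma t}\|v(t)\|$ is finite for any given $\sigma\ge0$. By \eqref{eq:w}, $\|w(s)\|\le KM\delta^{-1}e^{-(\sigma+\delta)s}$ for $s\ge T$. Then \eqref{eq:key} and the choice of $T$ give
\[
M\le e^{\sigma T}\|v(T)\|+K\delta^{-2}e^{-\delta T}M\le e^{\sigma T}\|v(T)\|+\tfrac12M.
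\]
Thus $\|v(t)\|\le2e^{-\sigma(t-T)}\|v(T)\|$ for $t>T$. Letting $\sigma\to+\infty$ proves (i).

\emph{Step 4: the case $\gamma<+\infty$.} Take any $\sigma\in(\gamma,\gamma+\delta)$ such that no $a_\ell$ lies in $(\gamma,\sigma]$. The sum in \eqref{eq:key} can then have a nonzero term only for $a_\ell=\gamma$. It must have one, since otherwise $\|v(t)\|=O(e^{-\sigma t})$, contrary to the definition of $\gamma$. So $\gamma=a_{\ell_0}$ for some $\ell_0$, $\psi:=b_{\ell_0}\ne0$, and \eqref{eq:key} gives \eqref{eq:L2}.

Finally, \eqref{eq:first} gives $\psi=e^{\gamma\tau}v_{\ell_0}(\tau)+\int_\tau^\infty e^{\gamma s}w_{\ell_0}(s)\,ds$. We insert the definition of $w_{\ell_0}$ and exchange the integrals, which is allowed because $\|g(t)\|=O(e^{-(\gamma+\delta)t})$. The result is \eqref{eq:psi}.
\end{pf}

\section{Proof of the main theorem}\label{s:proof}

To exclude alternative (i) we need unique continuation from an open set. This is classical, but it also follows at once from Proposition \ref{p:decay}.

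\begin{Lemma}\label{l:ucp}
Let $D\subseteq\R^N$ be a domain and $U\in L^\infty_{\rm loc}(D)$. If $u\in C^1(D)$ solves $-\Delta u=Uu$ weakly and vanishes on a nonempty open set, then $u\equiv0$.
\end{Lemma}

\begin{pf}
Let $Z$ be the interior of $\{u=0\}$ and let $x_0\in\overline Z\cap D$. Choose $\rho>0$ so small that $B_{2\rho}(x_0)\Subset D$ and $K\rho^2\le2$, where $K=\|U\|_{L^\infty(B_{2\rho}(x_0))}$. Pick $y\in Z\cap B_\rho(x_0)$. By \eqref{eq:EF}, the function $e^{-ct}u(y+e^{-t}\theta)$ satisfies the hypotheses of Proposition \ref{p:decay} with $\kappa=c^2$, $\delta=2$, $\tau=T=-\log\rho$ and $V=e^{-2t}U(y+e^{-t}\theta)$. It vanishes for large $t$, so (ii) is impossible. Hence $u=0$ in $B_\rho(y)$, and $x_0\in Z$. Thus $Z$ is open and closed in $D$, and $Z=D$.
\end{pf}

\begin{pfn}{Theorem \ref{t:main}}
Let $R$, $\tau$, $v$, $V$ be as in Section \ref{s:cyl}, and let $0<\delta<\delta_0$. By Lemma \ref{l:linear}, Proposition \ref{p:decay} applies with $\kappa=0$. If (i) held, $u$ would vanish near the origin, and hence everywhere, by \eqref{eq:W} and Lemma \ref{l:ucp} in the connected set $\Omega\setminus\{0\}$. So (ii) holds, with $\gamma=\sqrt{\lambda_{\ell_0}}=\widetilde\gamma+c$. Since $e^{\gamma t}v(t)\to\psi\ne0$, neither $\ell_0$ nor $\psi$ depends on $R$ or $\delta$. Given $\eta$ as in the statement, we may therefore take $\delta>\eta$.

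As $\Delta_\Cy(e^{-\gamma t}\psi)=0$, the remainder $z=v-e^{-\gamma t}\psi$ solves
\[
-\Delta_\Cy z=Vz+e^{-\gamma t}V\psi.
\]
Here $V$ is bounded and the last term is $O(e^{-(\gamma+\delta)t})$ uniformly in $\theta$. Also $\|z\|_{L^2(Q_t)}=O(e^{-(\gamma+\eta)t})$ by \eqref{eq:L2}. Lemma \ref{l:elliptic} with $q=\infty$ gives
\[
\|z\|_{C^{1,\alpha}(\overline{Q_t'})}=O\big(e^{-(\gamma+\eta)t}\big).
\]
With $r=e^{-t}$ we have, by \eqref{eq:EF},
\begin{align*}
r^{-\widetilde\gamma}u(r\theta)&=\psi+e^{\gamma t}z,\\
r^{1-\widetilde\gamma}\nabla u(r\theta)&=\widetilde\gamma\,\psi\,\theta+\nabla_{\SN}\psi+e^{\gamma t}\big(\nabla_{\SN}z-(cz+\partial_tz)\theta\big),
\end{align*}
and \eqref{eq:asu} and \eqref{eq:asgrad} follow.

It remains to take the scalar product of \eqref{eq:psi} with $Y_{\ell_0,m}$ and to substitute $r=e^{-t}$. We have $e^{\gamma\tau}v(\tau,\theta)=R^{-\widetilde\gamma}u(R\theta)$ and
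\[
g(t,\theta)=r^{c+2}\big(h(r\theta)u(r\theta)+f(r\theta,u(r\theta))\big).
\]
This yields \eqref{eq:beta} with the kernel $r^{N/2+\gamma}\int_r^R\rho^{-2\gamma-1}d\rho$. Since $2\gamma=2\widetilde\gamma+N-2$, this kernel equals $k_R(r)$ both for $\gamma>0$ and for $\gamma=0$.
\end{pfn}

\end{document}
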